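\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CM}{\mathcal{C}_M}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fl}{\underline{m}^\infty_{X,M}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Finitely generated {\L}ojasiewicz ideals]{Finitely generated {\L}ojasiewicz ideals\\ in Denjoy-Carleman classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CM$ be a non-quasianalytic Denjoy-Carleman class with a logarithmically convex weight. We characterize the finitely generated ideals $\I$ such that $\fl=\I\fl$, where $\fl$ is the ideal of functions flat on the zero set $X$ of $\I$. The criterion is a {\L}ojasiewicz inequality in the complex domain. It is also equivalent to $\fl\subset\I$ when $\I$ is principal or the weight has moderate growth. Among the classes stable under derivation, we determine exactly those in which this equivalence holds for all finitely generated ideals. These results extend a theorem of Thilliez on principal ideals in strongly regular classes and answer his two questions. We also show that, in contrast with the $\mathcal{C}^\infty$ case, the property cannot always be detected on a single element of the ideal.
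\end{abstract}

\maketitle

\section{Introduction}

Consider an open set $\Omega\subset\R^n$ and a closed subset $X$ of $\Omega$, and write $\underline{m}^\infty_X$ for the ideal of smooth functions whose Taylor series vanishes at every point of $X$. The following classical theorem \cite[Section V.4]{Tou} tells when such flat functions can be divided by a given finite family.

\begin{thm}\label{Touger}
For a finitely generated proper ideal $\I$ of $\mathcal{C}^\infty(\Omega)$ with zero set $X$, each of the following statements implies the other two.
\begin{enumerate}[$(A)$]
\item Some $\varphi\in\I$ admits, on each compact subset of $\Omega$, a lower bound $|\varphi(x)|\geq c\dist(x,X)^\nu$ with $c>0$ and $\nu\geq1$.
\item $\underline{m}^\infty_X\subset\I$.
\item $\underline{m}^\infty_X=\I\underline{m}^\infty_X$.
\end{enumerate}
\end{thm}

Ideals with these properties are called \emph{{\L}ojasiewicz ideals}. Their study in a Denjoy-Carleman class $\CM(\Omega)$, with $\fl=\underline{m}^\infty_X\cap\CM(\Omega)$ in place of $\underline{m}^\infty_X$, is due to Thilliez \cite{Th}. He assumes that the sequence $M$ is strongly regular and that $\I$ has one generator $\varphi$. He proves \cite[Theorem 3.4]{Th} that $\fl=\I\fl$ is equivalent to a family of estimates on the derivatives of $1/\varphi$. It is also equivalent to the inclusion $\fl\subset\I$ combined with the density in $\partial X$ of the zeros at which $\varphi$ is not flat.

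Two questions are left open in \cite{Th}. The first is whether the density assumption is needed; it is not when $X$ is a real-analytic submanifold, by \cite{Th4}. The second is whether there is a version for several generators. The definition tentatively proposed there asks, as in $(A)$, for one good element in the ideal. We know of no later work on either question. Related division problems have been studied for real-analytic generators, when the real zeros are isolated or the dimension is two: see \cite{Th1,Th2} for strongly regular classes and \cite{BK} for quasianalytic ones.

In this paper we treat any number of generators and every logarithmically convex non-quasianalytic sequence $M$. Neither moderate growth nor strong non-quasianalyticity is assumed. The usual function $h_M(r)=\inf_j r^jM_j$ then no longer gives the size of flat functions, and we use a second explicit function $H_M$ which does. Theorem \ref{main} states that the ideal $\I$ generated by $\varphi=(\varphi_1,\ldots,\varphi_p)$ satisfies $\fl=\I\fl$ if and only if, for every $\lambda>0$, an estimate
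\[
H_M(\lambda\dist(x,X))\leq C\big(|\tilde\varphi(x+iy)|\,H_M(\sigma\dist(x,X))+h_M(\sigma|y|)\big)
\]
holds locally. Here $\tilde\varphi$ is obtained by truncating the Taylor series of $\varphi$.

The inclusion $\fl\subset\I$ alone is equivalent to these properties when $p=1$. The same is true for all $p$ if $H_M(r)\leq H_M(sr)^2$ for some constant $s$, a condition implied by moderate growth. For classes stable under derivation this condition is also necessary (Proposition \ref{sharp}). Proposition \ref{single} shows that the definition by one good element is too restrictive in every strongly regular class. For real-analytic generators, our inequality becomes a condition on the distance to the complex zeros (Proposition \ref{analytic}).

The necessity of the inequality rests on the idea, taken from \cite{Th}, of applying an open mapping theorem to cutoff functions. Sufficiency is a problem of corona type, in the spirit of \cite{Ho2}. We approximate $\varphi$ by entire maps, solve a B\'ezout equation in thin tubes by Skoda's theorem \cite{Sk}, and remove the error by a Neumann series. Describing $\CM$ by complex extensions and approximations goes back to Dyn'kin \cite{Dy}; holomorphic approximation is applied to division in \cite{BK} as well.

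\section{Denjoy-Carleman classes}

\subsection{Notation}
Functions are complex-valued, and $|\cdot|$ is the euclidean norm. For $u,v\in\C^p$ we put $u\cdot v=\sum u_\alpha v_\alpha$. For a smooth function or map $f$, we write $|\nabla^jf(x)|$ for the supremum of $|\partial_{v_1}\cdots\partial_{v_j}f(x)|$ over unit vectors $v_1,\ldots,v_j\in\R^n$. The letters $C$, $c$ and $\sigma$ denote positive constants which may change from line to line; they never depend on the order of derivation.

\subsection{Sequences and associated functions}
Throughout the paper, $M=(M_j)_{j\geq0}$ is a sequence with $M_0=1$ whose quotients $m_j=M_j/M_{j-1}$ satisfy
\begin{equation}\label{standing}
1\leq m_1\leq m_2\leq\cdots\qquad\text{and}\qquad\sum_{j\geq1}\frac1{jm_j}<\infty.
\end{equation}
In particular $M_jM_l\leq M_{j+l}$ and $m_j\to\infty$. We put $\hM_j=j!M_j$, $\mu_0=0$ and $\mu_j=jm_j$ for $j\geq1$. The following conditions, in which $A\geq1$ is a constant, are assumed only where stated:
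\begin{itemize}
\item \emph{stability under derivation}: $M_{j+1}\leq A^{j+1}M_j$ for all $j$;
\item \emph{moderate growth}: $M_{j+l}\leq A^{j+l}M_jM_l$ for all $j,l$;
\item \emph{strong non-quasianalyticity}: $\sum_{j>l}1/\mu_j\leq A/m_{l+1}$ for all $l$.
\end{itemize}
A sequence with the last two properties is \emph{strongly regular}.

For $t>0$ and $s\geq1$, define
\begin{gather*}
k(t)=\max\{j:\mu_j\leq t\},\qquad N_j(t)=\prod_{l=1}^j\max(\mu_l,t),\\
E(t)=\inf_{j\geq0}\frac{\hM_j}{t^j}=\frac{\hM_{k(t)}}{t^{k(t)}}=\exp\Big(-\int_0^t\frac{k(u)}u\,du\Big),\\
L_s(t)=\frac{E(t/s)}{E(t)}=\exp\int_{t/s}^t\frac{k(u)}u\,du,\\
\tau(t)=\sum_{j\geq0}\frac1{\max(\mu_j,t)}=\int_t^\infty\frac{k(u)+1}{u^2}\,du.
\end{gather*}
The quantities $N_j(t)$ and $L_s(t)$ are nondecreasing in $t$ and $s$. We have $1\leq L_s\leq1/E$, $\hM_j\leq N_j$, $N_jN_l\leq N_{j+l}$, and $N_j(t)=t^j$ for $j\leq k(t)$. The function $\tau$ is a decreasing homeomorphism of $(0,\infty)$; let $T$ be its inverse. For $r>0$ we set
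\[
h_M(r)=\inf_{j\geq0}r^jM_j,\qquad H_M(r)=E(T(r)),\qquad\rho_M(r)=\frac{k(T(r))+1}{T(r)},
\]
and we put $h_M(0)=H_M(0)=0$. We usually drop the subscript $M$. The functions $h$ and $H$ are nondecreasing, tend to $0$ at $0$, and equal $1$ for large $r$. Clearly $\rho(r)\leq r$.

\begin{lem}
Let $r,t>0$, $s\geq1$ and $k=k(t)$. Then
\begin{gather}
E(t/s)N_j(t)\leq s^j\hM_j\ \text{ for all }j,\qquad E(t)N_j(t)=\hM_j\ \text{ for }j\geq k,\label{EN}\\
E(T(r)/s)\leq H(sr),\label{EH}\\
(k+1)/3\leq1+\log L_3(t),\label{kL}\\
h(r)\leq r^kM_k\leq(ert/k)^kE(t)\quad\text{if }k\geq1,\label{hE}\\
h\big(\rho(r)/(2e)\big)\leq H(r)\leq h(\rho(r)).\label{hH}
\end{gather}
\end{lem}

\begin{proof}
We have $E(t)=\prod_{l\geq1}\min(1,\mu_l/t)$ and $N_j(t)\leq s^jN_j(t/s)$, whence \eqref{EN}. The inequality $\tau(t/s)\leq s\tau(t)$ gives \eqref{EH}. Since $m_j$ is nondecreasing, $\mu_{\lfloor k/3\rfloor}\leq t/3$. Hence $\log L_3(t)\geq k(t/3)\geq(k-2)/3$, which is \eqref{kL}. Estimate \eqref{hE} follows from $k!\geq(k/e)^k$, and it implies the first half of \eqref{hH}, which is trivial when $k(T(r))=0$. Finally, $m_{k+1}>t/(k+1)$ gives $\max(\mu_l,t)\geq lt/(k+1)$ for every $l$. Thus $E(t)\leq\hM_j/N_j(t)\leq((k+1)/t)^jM_j$ for all $j$, which is the second half.
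\end{proof}

The next estimate is what allows us to avoid regularity assumptions on $M$.

\begin{lem}\label{compare}
For $r>0$ and $s\geq2$, we have $H(sr)/H(2r)\leq e\,L_{3s}(T(r))^2$.
\end{lem}

\begin{proof}
Put $t_0=T(r)$, $t_1=T(2r)$ and $t_2=T(sr)$, so that $t_2\leq t_1\leq t_0$. The integral formula for $\tau$ gives $r=\tau(t_1)-\tau(t_0)\leq(k(t_0)+1)/t_1$. The logarithm of $H(sr)/H(2r)$ is $\int_{t_2}^{t_1}k(u)\,du/u$. The part of this integral where $u\geq t_1/(3s)$ is at most $\log L_{3s}(t_1)\leq\log L_{3s}(t_0)$. On the remaining part we use $k(u)/u\leq\tau(u)\leq sr$. Its contribution is at most $rt_1/3\leq(k(t_0)+1)/3$, and \eqref{kL} concludes the proof.
\end{proof}

We say that $M$ satisfies the \emph{square condition} if there is $s\geq1$ such that
\begin{equation}\label{square}
H(r)\leq H(sr)^2\quad\text{for all }r>0.
\end{equation}
It is enough to require this for small $r$, since $H=1$ near infinity and $s$ may be increased.

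\begin{rem}\label{regular}
Moderate growth gives $\hM_{2j}\leq(2A)^{2j}\hM_j^2$, hence $E(t)\leq E(t/(2A))^2$. By \eqref{EH}, it implies \eqref{square}. If $M$ is strongly non-quasianalytic, then $\tau(t)\leq(1+A)(k(t)+1)/t$, so that
\begin{equation}\label{snq}
cr\leq\rho(r)\leq r\qquad\text{and}\qquad h(cr)\leq H(r)\leq h(r).
\end{equation}
In that case \eqref{square} amounts to an inequality $h(r)\leq h(sr)^2$. Since $M_j=\sup_rr^{-j}h(r)$, it is then equivalent to moderate growth.
\end{rem}

\subsection{Cutoff functions and flat functions}
The class $\CM(\Omega)$ consists of the $f\in\mathcal{C}^\infty(\Omega)$ such that, on each compact subset of $\Omega$, we have
\begin{equation}\label{class}
|\nabla^jf(x)|\leq C\sigma^j\hM_j\qquad(j\geq0)
\end{equation}
for some $C$ and $\sigma$. It is an algebra with partitions of unity, stable under composition and under inversion of functions without zeros \cite{Kom,Rou}. We give it its usual topology \cite{Kom}. The first lemma is the standard construction of \cite[Section 1.4]{Ho}; it replaces Bruna's cutoff functions \cite{Br}, which are used in \cite{Th}.

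\begin{lem}\label{cutoff}
For $a\in\R^n$ and $r,t>0$, there is a smooth function $\chi:\R^n\to[0,1]$, equal to $1$ on $B(a,r)$ and compactly supported in $B(a,2r)$, such that $|\nabla^j\chi|\leq(c_n\tau(t)/r)^jN_j(t)$ for all $j$. The constant $c_n$ depends only on $n$.
\end{lem}

\begin{proof}
The radii $r_l=r/(2\tau(t)\max(\mu_l,t))$, $l\geq1$, have sum less than $r/2$. Convolve the indicator function of $B(a,3r/2)$ with a fixed nonnegative mollifier rescaled to each of these radii. To estimate $\nabla^j\chi$, put one derivative on each of the first $j$ mollifiers.
\end{proof}

The matching upper bound for flat functions is proved by Bang's method \cite{Ba}; see also \cite[Section 1.3]{Ho}, and \cite{MS} for precise asymptotics in regular classes.

\begin{lem}\label{flat}
Let $f\in\mathcal{C}^\infty(\R^n)$ be flat at $a$ and satisfy $|\nabla^jf|\leq\sigma^j\hM_j$ on $\R^n$ for all $j$. If $4\sigma|x-a|\leq\tau(t)$, then $|\nabla^jf(x)|\leq(2\sigma)^jN_j(t)E(t)$ for all $j$.
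\end{lem}

\begin{proof}
By a dilation, assume $\sigma=1$. Put $k=k(t)$ and
\[
F_j(r)=\sup_{|x-a|\leq r}\frac{|\nabla^jf(x)|}{2^jN_j(t)E(t)},\qquad F(r)=\sup_jF_j(r).
\]
By \eqref{EN}, $F_j\leq2^{-j}$ for $j\geq k$, so $F$ is finite. For $l\geq0$, let $r_l=1/(4\max(\mu_l,t))$. If $j<\max(l,k)$, the mean value inequality gives
\[
F_j(r+r_l)\leq F_j(r)+2r_l\max(\mu_{j+1},t)F_{j+1}(r+r_l)\leq F(r)+\tfrac12F(r+r_l).
\]
The other $F_j$ are at most $2^{-l}$. Hence $F(r+r_l)\leq\max(2^{-l},2F(r))$. Since $F(0)=0$, descending induction on $l$ yields $F(r_q+\cdots+r_l)\leq2^{-l}$ for $q\geq l\geq0$. Taking $l=0$ and letting $q\to\infty$, we get $F_j(\tau(t)/4)\leq1$ for each $j$.
\end{proof}

\subsection{Asymptotic extensions}\label{extensions}
For $f\in\CM(\Omega)$, write $f_j(x,y)=i^j\partial_y^jf(x)/j!$, where $\partial_y$ is the derivative along the vector $y\in\R^n$, and put $f^{[l]}=\sum_{j<l}f_j$. An \emph{asymptotic extension} of $f$ is a function $\tilde f(x+iy)$, defined for $x\in\Omega$ and $|y|\leq1$, such that
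\begin{equation}\label{ext}
|\tilde f(x+iy)-f^{[l]}(x,y)|\leq C(\sigma|y|)^lM_l\qquad(l\geq0),
\end{equation}
with constants that are uniform when $x$ stays in a compact set. No continuity is required. Taking $l=0$ and $l=1$, we see that $\tilde f$ is bounded and that $\tilde f(x+iy)=f(x)+O(|y|)$, locally uniformly in $x$.

Such extensions exist. Indeed, suppose that \eqref{class} holds at $x$. For $y\neq0$, let $l_0$ minimize the logarithmically convex sequence $(2\sigma|y|)^jM_j$, and put $\tilde f(x+iy)=f^{[l_0]}(x,y)$. For $j$ between $l$ and $l_0$ we have $|f_j|\leq C2^{-j}(2\sigma|y|)^lM_l$. So \eqref{ext} holds at $x$ with constants $2C$ and $2\sigma$. We call this choice the \emph{optimal truncation}. If $f$ is real-analytic, Cauchy's estimates show that one may instead take its holomorphic extension in a small complex neighborhood of $\Omega$, and $0$ elsewhere.

Two asymptotic extensions of $f$ differ locally by at most $Ch(\sigma|y|)$. Moreover, the identity
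\[
\tilde f\tilde g-(fg)^{[l]}=(\tilde f-f^{[l]})\tilde g+\sum_{j<l}f_j\,(\tilde g-g^{[l-j]})
\]
shows that $\tilde f\tilde g$ is an asymptotic extension of $fg$. These computations involve only one point $x$. Consequently, if $f=\varphi\cdot g$ near $x$, with $\C^p$-valued $\varphi$ and $g$, then
\begin{equation}\label{product}
|\tilde f(x+iy)-\tilde\varphi(x+iy)\cdot\tilde g(x+iy)|\leq Ch(\sigma|y|),
\end{equation}
where $C$ and $\sigma$ depend only on $p$ and on the constants in \eqref{class} and \eqref{ext} for $f$, $\varphi$ and $g$ at $x$.

\begin{lem}\label{flatext}
For $f$ as in Lemma \ref{flat} and $x\neq a$, the optimal truncation satisfies
\[
|\tilde f(x+iy)|\leq6H(12\sigma|x-a|)+4h(6\sigma|y|).
\]
\end{lem}

\begin{proof}
Put $t=T(4\sigma|x-a|)$, $k=k(t)$ and $b=2\sigma t|y|$. For $l\leq k$, Lemma \ref{flat} gives
\[
|\tilde f(x+iy)|\leq E(t)\sum_{j<l}\frac{b^j}{j!}+2(2\sigma|y|)^lM_l.
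\]
If $3b\leq k+1$, take $l=k$. The last term is $2E(t)b^k/k!$. By \eqref{kL} and \eqref{EH}, the right-hand side is at most $2e^bE(t)\leq2eE(t/3)\leq6H(12\sigma|x-a|)$.

If $3b>k+1$, then $b^j/j!\leq3^{-j}(3b)^l/l!$ for $j\leq l\leq k$. Since $E(t)\leq\hM_l/t^l$, we get $|\tilde f(x+iy)|\leq4(6\sigma|y|)^lM_l$ for all $l\leq k$. As $6\sigma|y|m_{k+1}>3b/(k+1)>1$, the infimum defining $h(6\sigma|y|)$ is attained at such an $l$.
\end{proof}

\section{{\L}ojasiewicz ideals}

Let $\varphi=(\varphi_1,\ldots,\varphi_p)\in\CM(\Omega)^p$, let $\I$ be the ideal generated by its components, and let $X$ be its zero set. We assume $X\neq\emptyset$, since otherwise $\I=\CM(\Omega)$. Put
\[
d(x)=\dist\big(x,X\cup(\R^n\setminus\Omega)\big).
\]
On a compact set $K\subset\Omega$, the functions $d$ and $\dist(\cdot,X)$ are comparable, so either may be used in the conditions of Theorem \ref{main}. We write $K'$ for the union of the closed balls of center $a\in K$ and radius $d(a)/2$. It is a compact subset of $\Omega$.

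\begin{defin}
The map $\varphi$ satisfies the \emph{$\CM$ {\L}ojasiewicz inequality} if, for each compact set $K\subset\Omega$ and each $\lambda>0$, there are $C$ and $\sigma$ such that
\begin{equation}\label{Loj}
H(\lambda d(x))\leq C\big(|\tilde\varphi(x+iy)|\,H(\sigma d(x))+h(\sigma|y|)\big)
\end{equation}
for all $x\in K$ and $|y|\leq1$.
\end{defin}

By Section \ref{extensions}, the choice of $\tilde\varphi$ does not matter. The next three lemmas lead from \eqref{Loj} to local solutions of $\varphi\cdot\psi=1$ with good bounds.

\begin{lem}\label{tube}
Assume that $\varphi$ satisfies the $\CM$ {\L}ojasiewicz inequality. Let $K\subset\Omega$ be compact, let $\lambda>0$, and let $q\geq1$ be an integer. There are $C,\sigma\geq1$ and $\eps,d_0>0$ with the following property. If $a\in K$, $0<d(a)<d_0$, $t=T(\lambda d(a))$ and $k=k(t)$, then $k\geq1$ and there is an entire map $\Phi:\C^n\to\C^p$ such that, for $z=x+iy$ with $|x-a|<d(a)/2$ and $|y|<\eps k/t$,
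\begin{gather}
|\nabla^j(\varphi-\Phi)(x)|\leq Ce^{-2k}\sigma^jN_j(t)E(t)\qquad(j\geq0),\label{approx}\\
\tfrac12|\tilde\varphi(z)|\leq|\Phi(z)|\leq2|\tilde\varphi(z)|,\qquad C^{-1}L_\sigma(t)^{-1/q}\leq|\Phi(z)|\leq C.\label{lower}
\end{gather}
\end{lem}

\begin{proof}
Write $d=d(a)$. All constants will be independent of $a$, and $k$ is as large as we wish when $d_0$ is small.

We first bound $\tilde\varphi$ from below. We have $x\in K'$ and $d/2\leq d(x)\leq2d$. Applying \eqref{Loj} on $K'$ repeatedly, we find $2\lambda=\lambda_0\leq\lambda_1\leq\cdots\leq\lambda_{2q}$ such that
\[
H(\lambda_ld)\leq C\big(|\tilde\varphi(z)|H(\lambda_{l+1}d)+h(\lambda_{l+1}|y|)\big)\qquad(0\leq l<2q).
\]
If $\eps$ is small, \eqref{hE} gives $h(\lambda_{l+1}|y|)\leq e^{-k}E(t)\leq e^{-k}H(\lambda_ld)$. For large $k$ this term is absorbed by the left-hand side, so that $|\tilde\varphi(z)|\geq cH(\lambda_ld)/H(\lambda_{l+1}d)$. We multiply these $2q$ inequalities and apply Lemma \ref{compare} with $r=\lambda d$. With $\sigma=3\lambda_{2q}/\lambda$, this gives
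\begin{equation}\label{lowtilde}
|\tilde\varphi(z)|\geq cL_\sigma(t)^{-1/q}\geq cE(t).
\end{equation}

We now construct $\Phi$. Multiply $\varphi$ by a compactly supported element of $\CM(\Omega)$ equal to $1$ near $K'$. The resulting map $f$ satisfies $|\nabla^jf|\leq C\sigma_0^j\hM_j$ on $\R^n$ for some $\sigma_0$. Fix a Schwartz function $\kappa$ on $\R$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $S=2e^2\sigma_0t$, let $P_l$ be the convolution with $S\kappa(S\,\cdot)$ in the $l$-th variable, and set $\Phi=P_1\cdots P_nf$. The operators $P_l$ commute with derivatives and have norm $\|\kappa\|_{L^1}$ on $L^\infty$. Also
\[
f-\Phi=\sum_{l=1}^nP_1\cdots P_{l-1}(1-P_l)f.
\]
Bohr's classical inequality states that $\|u\|_\infty\leq\frac\pi{2S}\|u'\|_\infty$ for a Schwartz function $u$ on $\R$ with $\hat u=0$ on $(-S,S)$. Applying it $k-j$ times to the $l$-th term, in the $l$-th variable, we obtain for $j\leq k$
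\[
|\nabla^j(f-\Phi)|\leq C(2/S)^{k-j}\sigma_0^k\hM_k=Ce^{-2k}(e^2\sigma_0)^jt^jE(t).
\]
For $j\geq k$ we have $|\nabla^j(f-\Phi)|\leq C\sigma_0^j\hM_j\leq Ce^{-2k}(e^2\sigma_0)^jN_j(t)E(t)$ by \eqref{EN}. This proves \eqref{approx}.

The spectrum of $\Phi$ lies in the ball of radius $\sigma_1t$, where $\sigma_1=4e^2\sqrt n\,\sigma_0$. Thus $\Phi$ is entire, and Bernstein's inequality gives, on $\R^n$ and for $j\geq k$,
\[
|\nabla^j\Phi|\leq C(\sigma_1t)^{j-k}\sigma_0^k\hM_k\leq Ce^{-2k}(\sigma_1t)^jE(t).
\]
Summing the Taylor series of $\Phi$ at $x$, we get
\[
|\Phi(z)-\varphi^{[k]}(x,y)|\leq Ce^{-2k}e^{\sigma_1t|y|}E(t)\leq Ce^{-k}E(t)
\]
if $\eps\leq1/\sigma_1$. For small $\eps$, the same bound holds for $\tilde\varphi(z)-\varphi^{[k]}(x,y)$, by \eqref{ext} and \eqref{hE}. Hence $|\Phi-\tilde\varphi|\leq Ce^{-k}|\tilde\varphi|$ by \eqref{lowtilde}, and \eqref{lower} follows for large $k$.
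\end{proof}

We shall use the following case of Skoda's theorem \cite[Th\'eor\`eme 1]{Sk}. Let $U\subset\C^n$ be a pseudoconvex open set, let $\Phi:U\to\C^p$ and $G:U\to\C$ be holomorphic, and put $n'=\min(n,p-1)$. If the right-hand side below is finite, there is a holomorphic map $u:U\to\C^p$ with $\Phi\cdot u=G$ and
\[
\int_U|u|^2|\Phi|^{-4n'}\leq2\int_U|G|^2|\Phi|^{-4n'-2}.
\]

\begin{lem}\label{corona}
Let $D\subset\R^n$ be an open ball, let $r>0$, and let $\Phi$ be holomorphic on $U=D+iB(0,r)$, with $0<\delta\leq|\Phi|\leq1$. There is a real-analytic map $u:D\to\C^p$ such that $\Phi\cdot u=1$ and
\[
|\nabla^ju(x)|\leq C\delta^{-2n-1}j!\,(C/r)^j\quad\text{whenever }B(x,r)\subset D.
\]
The constant $C$ depends only on $n$.
\end{lem}

\begin{proof}
By a dilation, assume $r=1$. For $b\in\mathbb{Z}^n$, put $G_b(z)=\exp(-\sum_l(z_l-b_l)^2)$, so that $|G_b(x+iy)|\leq e^{1-|x-b|^2}$ on $U$. As $U$ is convex, Skoda's theorem provides holomorphic maps $u_b$ with $\Phi\cdot u_b=G_b$ and $\|u_b\|_{L^2(U)}\leq C\delta^{-2n-1}$.

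The function $\Theta=\sum_bG_b^2$ is entire, $\mathbb{Z}^n$-periodic and positive on $\R^n$. Hence there is $c=c(n)\in(0,1/2)$ such that $|\Theta(x+iy)|\geq c$ for $|y|\leq c$. By the mean value inequality, the $u_b$ are locally bounded on $U$, uniformly in $b$. So $u=\Theta^{-1}\sum_bG_bu_b$ is holomorphic on $D+iB(0,c)$, and $\Phi\cdot u=1$. If $B(x,1)\subset D$, the same inequality gives $|u(z)|\leq C\delta^{-2n-1}$ for $|z-x|<c$. Cauchy's estimates finish the proof.
\end{proof}

\begin{lem}\label{bezout}
Assume that $\varphi$ satisfies the $\CM$ {\L}ojasiewicz inequality. Let $K\subset\Omega$ be compact and let $\lambda>0$. There are $C,\sigma\geq1$ such that, for every $a\in K\setminus X$, the equation $\varphi\cdot\psi=1$ has a smooth solution on $B(a,d(a)/4)$ with
\[
|\nabla^j\psi|\leq C\sigma^jN_j(t)L_\sigma(t)\qquad(j\geq0),\qquad\text{where }t=T(\lambda d(a)).
\]
\end{lem}

\begin{proof}
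When $d(a)$ is bounded below, we take $\psi=\bar\varphi/|\varphi|^2$, which is of class $\CM$ off $X$. So assume that $d(a)$ is small. Apply Lemma \ref{tube} with $q=2n+1$, and denote by $L$ the number $L_\sigma(t)$ in \eqref{lower}. Since $k/t\leq\lambda d(a)$, we can decrease $\eps$ so that $\eps k/t\leq d(a)/4$. Lemma \ref{corona}, applied to $\Phi/C$, gives $u$ with
\[
\Phi\cdot u=1\quad\text{and}\quad|\nabla^ju|\leq CL\,j!\,(Ct/k)^j\quad\text{on }B(a,d(a)/4).
\]

Put $W_j=\prod_{l=1}^j\max(m_l,t/k)$. Then $W_jW_l\leq W_{j+l}$ and $W_j\geq(t/k)^j$. The number $l\max(m_l,t/k)$ equals $lt/k$ for $l\leq k$. For $l>k$ it lies between $\mu_l$ and $2\mu_l$, because $m_l>t/(k+1)$. Therefore
\begin{equation}\label{NW}
e^{-k}N_j(t)\leq j!\,W_j\leq2^jN_j(t).
\end{equation}
Fix $x\in B(a,d(a)/4)$ and put $\|v\|=\sum_j|\nabla^jv(x)|/(s^jj!W_j)$. By the Leibniz formula, this is submultiplicative. If $s$ is a large enough constant, independent of $a$ and $x$, then $\|u\|\leq CL$, while \eqref{approx} and \eqref{NW} give $\|\varphi-\Phi\|\leq Ce^{-k}E(t)$. Since $LE(t)\leq1$, the function $R=1-\varphi\cdot u=(\Phi-\varphi)\cdot u$ satisfies $\|R\|\leq Ce^{-k}$. This is at most $1/2$ when $d(a)$ is small enough.

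The Neumann series, applied to the jets of each finite order at $x$, now gives $\|(1-R)^{-1}\|\leq2$. So $\psi=u/(1-R)$ solves $\varphi\cdot\psi=1$ and has $\|\psi\|\leq CL$. The estimate follows from \eqref{NW}.
\end{proof}

Here is the main result.

\begin{thm}\label{main}
Let $M$ be any sequence satisfying \eqref{standing}. Consider the following properties.
\begin{itemize}
\item[$(a)$] The map $\varphi$ satisfies the $\CM$ {\L}ojasiewicz inequality.
\item[$(b)$] $\fl\subset\I$.
\item[$(c)$] $\fl=\I\fl$.
\end{itemize}
Then $(a)$ and $(c)$ are equivalent, and they imply $(b)$. If $p=1$, all three are equivalent. If $M$ satisfies the square condition \eqref{square}, in particular if $M$ has moderate growth, then all three are equivalent for every $p$, and they are also equivalent to each of the following.
\begin{itemize}
\item[$(d)$] For each compact set $K\subset\Omega$ and each $\lambda>0$, there are $C,\sigma$ such that, at every $x\in K\setminus X$, some smooth germ $\psi$ satisfies $\varphi\cdot\psi=1$ and $|\nabla^j\psi(x)|\leq C\sigma^jj!M_j/H(\lambda d(x))$ for all $j$.
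\item[$(e)$] For each compact set $K\subset\Omega$ and each $\lambda>0$, there are $c,\sigma$ such that $|\tilde\varphi(x+iy)|+h(\sigma|y|)\geq cH(\lambda d(x))$ for $x\in K$ and $|y|\leq1$.
\end{itemize}
\end{thm}

\begin{proof}
It is obvious that $(c)$ implies $(b)$.

\smallskip
\emph{Proof of $(a)\Rightarrow(c)$.} Let $f\in\fl$. We shall find $g\in(\fl)^p$ with $f=\varphi\cdot g$ and $\supp g\subset\supp f$. By a locally finite partition of unity, we may assume that $f$ has compact support. Extended by zero, it satisfies $|\nabla^jf|\leq C\sigma_0^j\hM_j$ on $\R^n$ and is flat wherever $d=0$. Put $\lambda=4\sigma_0$ and $t_x=T(\lambda d(x))$ for $x\in\Omega\setminus X$. By Lemma \ref{flat},
\begin{equation}\label{estf}
|\nabla^jf(x)|\leq C(2\sigma_0)^jN_j(t_x)E(t_x).
\end{equation}

Take a maximal family of disjoint balls $B(a,d(a)/20)$ with $a\in\Omega\setminus X$. Since $d$ is $1$-Lipschitz, the balls $B(a,d(a)/8)$ cover $\Omega\setminus X$. By comparison of volumes, the balls $B(a,d(a)/4)$ form a locally finite family in $\Omega\setminus X$, whose multiplicity is bounded in terms of $n$. Enumerate as $B_\nu=B(a_\nu,d(a_\nu)/4)$ those which meet $\supp f$. Their centers lie in the compact set $(\supp f)'$. Put $t_\nu=T(2\lambda d(a_\nu))$, and note that $t_\nu\leq t_x$ for $x\in B_\nu$.

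Lemma \ref{cutoff} gives functions $\chi_\nu$, supported in $B_\nu$ and equal to $1$ on $B(a_\nu,d(a_\nu)/8)$, with $|\nabla^j\chi_\nu|\leq(16c_n\lambda)^jN_j(t_\nu)$. The functions $\theta_\nu=\chi_\nu\prod_{\nu'<\nu}(1-\chi_{\nu'})$ have sum $1$ on $\supp f\setminus X$. The bounded multiplicity, the Leibniz formula and the inequality $N_jN_l\leq N_{j+l}$ give
\begin{equation}\label{esttheta}
|\nabla^j\theta_\nu(x)|\leq\sigma^jN_j(t_x).
\end{equation}
Lemma \ref{bezout}, with $2\lambda$ in place of $\lambda$, provides solutions of $\varphi\cdot\psi_\nu=1$ on $B_\nu$. Since $t_\nu\leq t_x$, they satisfy $|\nabla^j\psi_\nu(x)|\leq C\sigma^jN_j(t_x)L_\sigma(t_x)$.

Put $g=\sum_\nu\theta_\nu f\psi_\nu$ on $\Omega\setminus X$, and $g=0$ on $X$. Then $f=\varphi\cdot g$. The Leibniz formula and \eqref{EN} give, for $x\in\Omega\setminus X$,
\[
|\nabla^jg(x)|\leq C\sigma^jN_j(t_x)E(t_x/\sigma)\leq C\sigma^{2j}\hM_j.
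\]
Since $N_j(t)\leq t^{-2}N_{j+2}(t)$ and $1/t_x\leq\lambda d(x)$, the middle term is also $O(d(x)^2)$ for each fixed $j$. Hence $g$ is smooth and flat on $X$, and its components belong to $\fl$.

\smallskip
\emph{A uniform division estimate.} Assume $(b)$. Let $(K_\nu)_{\nu\geq1}$ be an exhaustion of $\Omega$ by compact sets. Let $\mathcal{D}_\nu$ be the Banach space of smooth functions on $\R^n$ supported in $K_\nu$ for which $\|f\|_\nu=\sup_{x,j}|\nabla^jf(x)|/(\nu^j\hM_j)$ is finite. Let $\mathcal{F}_\nu$ be the closed subspace of those which are flat on $X$. Fix $\nu$, and consider the Banach spaces
\[
\mathcal{G}_l=\{(f,g)\in\mathcal{F}_\nu\times\mathcal{D}_l^p:f=\varphi\cdot g\}.
\]
By $(b)$ and multiplication by a cutoff function, their projections cover $\mathcal{F}_\nu$. By Baire's theorem, one of these projections has non-meagre range, so it is onto and open. Thus there are $l$ and $C$ such that every $f\in\mathcal{F}_\nu$ can be written $\varphi\cdot g$ with $\|g\|_l\leq C\|f\|_\nu$. If $(c)$ holds, the same argument applies with $\mathcal{F}_l^p$ in place of $\mathcal{D}_l^p$.

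Now fix $K$ and $\lambda$. For $x\in K\setminus X$, let $\chi$ be given by Lemma \ref{cutoff} with center $x$, $r=d(x)/4$ and $t=T(\lambda d(x))$. By \eqref{EN}, the function $E(t)\chi$ lies in the unit ball of a space $\mathcal{F}_\nu$ which does not depend on $x$. We obtain $g$, compactly supported in $\Omega$, such that
\begin{equation}\label{test}
\varphi\cdot g=H(\lambda d(x))\,\chi\qquad\text{and}\qquad|\nabla^jg|\leq C\sigma^j\hM_j\ \text{ on }\R^n,
\end{equation}
with $C$ and $\sigma$ independent of $x$. In particular, $(b)$ implies $(d)$.

\smallskip
\emph{Proof of $(c)\Rightarrow(a)$, and of $(b)\Rightarrow(a)$ when $p=1$.} In both cases we can take $g$ in \eqref{test} flat at a point $a$ with $0<|x-a|\leq d(x)$. Under $(c)$, this is because $g$ can be chosen flat on $X\cup(\R^n\setminus\Omega)$. When $p=1$, it is because $g$ vanishes on the shell $\{a:d(x)/2<|x-a|<d(x)\}$, where $\chi=0$ and $\varphi\neq0$. Let $\tilde g$ be the optimal truncation. As $\chi=1$ near $x$, \eqref{product} gives
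\begin{equation}\label{testext}
H(\lambda d(x))\leq|\tilde\varphi(x+iy)|\,|\tilde g(x+iy)|+Ch(\sigma|y|).
\end{equation}
Since $\tilde\varphi$ is bounded for $x\in K$, Lemma \ref{flatext} turns this into \eqref{Loj}. For $x\in X$ there is nothing to prove.

\smallskip
\emph{Proof of $(d)\Rightarrow(e)$.} The germ $g=H(\lambda d(x))\psi$ satisfies \eqref{class} at $x$ with uniform constants. Hence \eqref{testext} holds and $\tilde g$ is uniformly bounded.

\smallskip
\emph{Proof of $(e)\Rightarrow(a)$ under \eqref{square}.} Using $(e)$ with $s\lambda$ in place of $\lambda$, we get
\[
H(\lambda d(x))\leq H(s\lambda d(x))^2\leq C\big(|\tilde\varphi(x+iy)|+h(\sigma|y|)\big)H(s\lambda d(x)).
\]
As $H\leq1$, this implies \eqref{Loj}.
\end{proof}

We call $\I$ a \emph{{\L}ojasiewicz ideal} of $\CM(\Omega)$ when $(a)$ and $(c)$ hold. By $(c)$, this does not depend on the generators.

\begin{rem}
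If $M$ is strongly regular, all five properties are equivalent, and by \eqref{snq} we may replace $H$ by $h$ in them. For $p=1$, property $(d)$ is then the condition on $1/\varphi$ in \cite[Definition 3.1]{Th}. So Theorem \ref{main} shows that the density assumption in \cite[Theorem 3.4]{Th} can be deleted, which answers the question in \cite[Remark 3.5]{Th}.
\end{rem}

\section{Further properties and examples}

\subsection{Real-analytic generators}
Suppose that $\varphi$ extends holomorphically to an open set $U\subset\C^n$ with $U\cap\R^n=\Omega$, and let $V$ be its zero set in $U$.

\begin{prop}\label{analytic}
Let $M$ be stable under derivation. Then $\I$ is a {\L}ojasiewicz ideal if and only if, for each compact set $K\subset\Omega$ and each $\lambda>0$, there is $c>0$ such that
\begin{equation}\label{geom}
\dist(x,V)\geq c\,\rho(\lambda d(x))\qquad(x\in K\setminus X).
\end{equation}
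If $M$ is also strongly non-quasianalytic, this condition does not depend on $M$: it says that $\dist(x,X)\leq C\dist(x,V)$ on compact subsets of $\Omega$.
\end{prop}

\begin{proof}
Take $\tilde\varphi$ equal to the holomorphic extension near $\Omega$. By compactness, \eqref{Loj} and \eqref{geom} both hold where $d(x)$ is bounded below. So let $d(x)>0$ be small, and put $D=\dist(x,V)$, $t=T(\lambda d(x))$ and $k=k(t)$. Then $D\leq d(x)$ and $k\geq1$.

Assume $(a)$. If $D\geq d(x)/2$, then \eqref{geom} follows from $\rho(r)\leq r$. Otherwise, let $x'+iy\in V$ be at distance $D$ from $x$. Then $x'\in K'$ and $d(x')\geq d(x)/2$. By \eqref{Loj} at $x'+iy$ and by \eqref{hE},
\[
E(t)\leq H(2\lambda d(x'))\leq Ch(\sigma D)\leq C(e\sigma Dt/k)^kE(t).
\]
Hence $D\geq ck/t$, which gives \eqref{geom}.

Conversely, assume \eqref{geom}. If $|y|\geq D/2$, then $H(\lambda d(x))\leq h(2|y|/c)$ by \eqref{hH}. If $|y|<D/2$, the classical {\L}ojasiewicz inequality in $U$ gives $|\varphi(x+iy)|\geq cD^\nu\geq ct^{-\nu}$ for some fixed integer $\nu$. Stability under derivation gives $\hM_{j+\nu}\leq Cs^j\hM_j$ for some $s\geq1$. Therefore $t^\nu E(t)\leq CE(t/s)\leq CH(s\lambda d(x))$, by \eqref{EH}. In both cases \eqref{Loj} holds. The last assertion follows from \eqref{snq}.
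\end{proof}

\begin{exam}
Let $\varphi=x_1^2+x_2^{2q}$ on $\R^2$, with an integer $q\geq2$. Near the origin, $\dist(x,V)$ is comparable to $|x_1|+|x_2|^q$. As observed in \cite{Th}, the ideal is not {\L}ojasiewicz in any strongly regular class. Now take $m_j=(\log(j+e))^\beta$ with $\beta>1$. For large $t$ and $k=k(t)$, the numbers $(k+1)/t$ and $\tau(t)$ are comparable to $(\log k)^{-\beta}$ and $(\log k)^{1-\beta}$ respectively. Thus $\rho(r)$ is comparable to $r^{\beta/(\beta-1)}$ for small $r$, and the ideal is {\L}ojasiewicz exactly when $q\leq\beta/(\beta-1)$. A threshold depending on the weight also occurs for quasianalytic division \cite{BK}.
\end{exam}

\subsection{Closed ideals}
The following statement extends the result of \cite[Section 4]{Th} on closed principal ideals.

\begin{prop}
If $\I$ is closed in $\CM(\Omega)$, then $\fl\subset\I$. Hence $\I$ is a {\L}ojasiewicz ideal if, in addition, $p=1$ or $M$ satisfies \eqref{square}.
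\end{prop}

\begin{proof}
By a partition of unity, it suffices to consider $f\in\fl$ with compact support. Let $\theta_\nu$ be as in the proof of Theorem \ref{main}; their construction does not use $(a)$. The sums $\sum_{\nu\leq l}\theta_\nu f$ have compact support in $\Omega\setminus X$, so they belong to $\I$. They tend to $f$ pointwise. By \eqref{estf}, \eqref{esttheta} and \eqref{EN}, they are bounded in some space $\mathcal{D}_{\nu_0}$. Hence each derivative converges uniformly, and the sums converge to $f$ in $\mathcal{D}_{2\nu_0}$, thus in $\CM(\Omega)$.
\end{proof}

For strongly regular $M$, a closed ideal with real-analytic generators must therefore satisfy $\dist(x,X)\leq C\dist(x,V)$ locally. When $X$ is a point, this is the sufficient condition for closedness found in \cite{Th1}, where its necessity is proved for $n=2$ and $p=1$.

\subsection{Two counterexamples}\label{setup}
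From now on $\Omega=\R^2$ and $X=\{x_2=0\}$, so that $d(x)=|x_2|$. Choose disjoint closed intervals $I_\nu\subset(0,1)$ centered at $a_\nu=2^{-\nu}$, for $\nu\geq1$. Lemma \ref{cutoff}, with $t$ large, gives functions $\chi_\nu,\eta_\nu:\R\to[0,1]$ supported in $I_\nu$ such that $\chi_\nu(a_\nu)=1$, $\eta_\nu=1$ near $\supp\chi_\nu$, and $|\chi_\nu^{(j)}|+|\eta_\nu^{(j)}|\leq C_\nu\hM_j$ for all $j$. Put $b_\nu=2^{-\nu}/C_\nu$. If $c_\nu=O(b_\nu)$, and if functions $w_\nu$ satisfy \eqref{class} on $[0,1]$ uniformly in $\nu$, then $\sum c_\nu w_\nu\chi_\nu$ and $\sum c_\nu w_\nu\eta_\nu$ belong to $\CM(\R)$.

We first show that the square condition in Theorem \ref{main} cannot be weakened for classes stable under derivation.

\begin{prop}\label{sharp}
If $M$ is stable under derivation and does not satisfy \eqref{square}, then some ideal of $\CM(\R^2)$ with three generators satisfies $(b)$ but not $(c)$.
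\end{prop}

\begin{proof}
Since \eqref{square} fails, we can choose $d_\nu>0$ such that
\[
\delta_\nu:=H(\nu d_\nu)\leq b_\nu,\qquad\sqrt{d_\nu}\leq b_\nu,\qquad H(d_\nu)>\delta_\nu^2.
\]
Put $\gamma=\sum d_\nu\chi_\nu$ and $\varphi=(x_2u_1,x_2u_2,x_2u_3)$, where
\[
u_1=x_2-\gamma(x_1),\quad u_2=\sum\sqrt{d_\nu}\,(x_1-a_\nu)\eta_\nu(x_1),\quad u_3=\sum\delta_\nu\eta_\nu(x_1).
\]
Since $u_3\neq0$ wherever $\gamma(x_1)\neq0$, the zero set of $\varphi$ is $X$.

Let $f\in\fl$. Taylor's formula with integral remainder and stability under derivation give $f=x_2^2F$ with $F\in\fl$. Put $w(x_1)=F(x_1,\gamma(x_1))$. In the same way, using also stability under composition, we see that $x_2F-\gamma(x_1)w(x_1)$ belongs to $u_1\CM(\R^2)$. Likewise $w=w(a_\nu)+(x_1-a_\nu)w_\nu$, where the $w_\nu$ satisfy \eqref{class} uniformly on $[0,1]$. Thus
\[
\gamma w=u_2\sum\sqrt{d_\nu}\,w_\nu\chi_\nu+u_3\sum\frac{d_\nu w(a_\nu)}{\delta_\nu}\chi_\nu.
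\]
Lemma \ref{flat}, applied after a cutoff, gives $|w(a_\nu)|=|F(a_\nu,d_\nu)|\leq CH(\sigma d_\nu)$. This is at most $C\delta_\nu$ for $\nu\geq\sigma$. So both series belong to $\CM(\R)$, and $f\in\I$. This proves $(b)$.

On the other hand, $|\varphi(a_\nu,d_\nu)|=d_\nu\delta_\nu$. Inequality \eqref{Loj} with $\lambda=1$ and $y=0$ would give $H(d_\nu)\leq Cd_\nu\delta_\nu^2$ for large $\nu$, contrary to the choice of $d_\nu$. Hence $(a)$ and $(c)$ fail.
\end{proof}

By Remark \ref{regular}, this applies for instance to $M_j=2^{j^2}$. We do not know whether the square condition is still necessary without stability under derivation.

Our last result concerns the definition suggested at the end of \cite{Th}. It shows that condition $(A)$ of Theorem \ref{Touger}, which involves a single element, does not carry over, even to Gevrey classes.

\begin{prop}\label{single}
Let $M$ be strongly regular. There is a {\L}ojasiewicz ideal $\I$ of $\CM(\R^2)$, with two generators and zero set $X$, such that no element of $\I$ with zero set $X$ generates a {\L}ojasiewicz ideal.
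\end{prop}

\begin{proof}
By Remark \ref{regular}, we may use property $(e)$ with $h$ in place of $H$, and we have $h(r)\leq h(sr)^2$ for some $s\geq1$. Let $(l_\nu)$ be a sequence of positive integers in which every positive integer occurs infinitely often. Choose $d_\nu\in(0,b_\nu]$ so small that $\delta_\nu:=h(l_\nu d_\nu)\leq b_\nu$. Put
\[
\gamma=\sum(1+i/l_\nu)d_\nu\chi_\nu,\qquad u=x_2-\gamma(x_1),\qquad v=\sum\delta_\nu\eta_\nu(x_1),
\]
and let $\varphi=(x_2u,x_2v)$. Its zero set is $X$, because $\gamma$ is real only where it vanishes. We extend $\gamma$ and $v$ as functions of one variable, and take $\tilde u(z)=z_2-\tilde\gamma(z_1)$ and $\tilde\varphi=z_2(\tilde u,\tilde v)$.

Fix a compact set $K$ and $\lambda\geq1$. We claim that, for $z=x+iy$ with $x\in K$ and $|y|\leq1$,
\begin{equation}\label{uv}
|\tilde u(z)|+|\tilde v(z)|+h(\sigma|y|)\geq c\,h(\lambda|x_2|).
\end{equation}
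Suppose first that, for some $\nu$, we have $x_1\in\supp\chi_\nu$, $|x_2|\leq2d_\nu$ and $l_\nu\geq2\lambda$. Then $v=\delta_\nu$ near $x$, so $h(\lambda|x_2|)\leq\delta_\nu\leq|\tilde v(z)|+Ch(\sigma|y|)$.

In all other cases, $|u(x)|\geq|x_2|/(4\lambda)$. This is clear if $\gamma(x_1)=0$. If $x_1\in\supp\chi_\nu$ and $|x_2|>2d_\nu$, then $|\operatorname{Re}u(x)|\geq|x_2|/2$. If $x_1\in\supp\chi_\nu$ and $l_\nu<2\lambda$, then $|u(x)|$ is at least the distance $|x_2|/\sqrt{1+l_\nu^2}$ from $x_2$ to the line $(1+i/l_\nu)\R$. Since $|\tilde u(z)-u(x)|\leq C|y|$, it follows that $|\tilde u(z)|\geq c|x_2|$ or $|y|\geq c|x_2|$. As $h(r)\leq M_1r$, either alternative gives \eqref{uv}.

Multiplying \eqref{uv} by $|x_2|$, which lies between $c\,h(\lambda|x_2|)$ and $C$, we obtain
\[
|\tilde\varphi(z)|+h(\sigma|y|)\geq c\,h(\lambda|x_2|)^2\geq c\,h(\lambda|x_2|/s).
\]
Since $\lambda$ is arbitrarily large, $(e)$ holds and $\I$ is a {\L}ojasiewicz ideal.

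Suppose now that $g\in\I$ has zero set $X$ and generates a {\L}ojasiewicz ideal. Put $P_\nu=(a_\nu,d_\nu)$ and $Z_\nu=(a_\nu,(1+i/l_\nu)d_\nu)$. Since $\tilde u(Z_\nu)=0$ and $\tilde v(Z_\nu)=\delta_\nu$, estimate \eqref{product} gives
\[
|\tilde g(Z_\nu)|\leq C\delta_\nu+Ch(\sigma d_\nu).
\]
Apply Lemma \ref{tube} to $g$ at $P_\nu$, with $\lambda=q=1$. By \eqref{snq}, there is $c>0$ such that, for all large $\nu$, the tube of that lemma contains the disc $\{(a_\nu,z_2):|z_2-d_\nu|<cd_\nu\}$. On this disc we get a holomorphic function $G_\nu$ with $0<|G_\nu|\leq C$ and $\frac12|\tilde g|\leq|G_\nu|\leq2|\tilde g|$.

Fix an integer $l\geq\max(\sigma,2/c)$, and let $\nu\to\infty$ through the indices with $l_\nu=l$. Harnack's inequality for the nonnegative harmonic function $\log(C/|G_\nu|)$ gives $\log(C/|G_\nu(Z_\nu)|)\leq3\log(C/|G_\nu(P_\nu)|)$. Hence
\[
|g(P_\nu)|^3\leq C|\tilde g(Z_\nu)|\leq Ch(ld_\nu).
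\]
But property $(e)$ for $g$, with $y=0$ and $\lambda=s^2l$, gives $|g(P_\nu)|\geq c\,h(s^2ld_\nu)\geq c\,h(ld_\nu)^{1/4}$. These two estimates are incompatible, since $h(ld_\nu)\to0$.
\end{proof}

\begin{rem}
The generators can be taken real-valued. The ideal generated by $x_2|u|^2$ and $x_2v$ contains the product of $\I$ and its complex conjugate, hence it contains $\fl$. It is also contained in $\I$, so it has the same properties.
\end{rem}

\end{document}
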